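# Standing magnetic wave on the Ising ferromagnet: a proof of the pinned phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo simulations indicate that a two dimensional Ising ferromagnet driven by a standing magnetic wave passes from an *oscillating* phase to a *pinned* phase on cooling. We prove that both phases exist on the infinite lattice at positive temperature. For every integer wavelength $\lambda\ge3$, every amplitude below $2J$, every rational frequency and all but finitely many positions of the wave in the unit cell, there are two oppositely magnetised periodic states at low temperature $T$. They survive a static bias of order $T$. The cause is a thermal ratchet: kinks on domain walls drift along the wave, although the wave itself does not travel. The drift vanishes for a wave placed symmetrically on the lattice, and there we prove a doubly exponential lifetime instead of an infinite one. The periodic state is unique at high temperature and, unless a node lies on a column, at large amplitude. On finite lattices we find the exact amplitude at which low temperature memory is lost. It is of order $\lambda$ and is halved by open boundaries.

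## I. Introduction

A ferromagnet in an oscillating field can keep or lose the memory of its initial magnetisation, depending on the temperature and the drive [1]. This *dynamic phase transition* has been studied by (i) mean field theory [2] and (ii) simulation with finite size scaling [3]. The latter gives the critical exponents of the equilibrium Ising model.

Fields that also vary in space came later. For a propagating wave, simulations show a pinned phase and a phase of moving spin bands [4,5]. Halder and Acharyya [6] simulated a standing wave on a $100\times100$ lattice with open boundaries. They found a pinned phase and a phase of oscillating bands, and a phase boundary that moves outwards as the wavelength goes from 25 to 50. They later treated higher spins [7]. All this evidence is numerical, and we know of no proof that the pinned phase exists.

The driven system has no detailed balance, so the Peierls argument is unavailable. Uniqueness is stable under weak nonequilibrium perturbations [8], but coexistence is harder, because Ising droplets shrink slowly. The main known route is Toom's theorem [9], which needs droplets to disappear in a time proportional to their size. It yields coexistence that survives a bias [10]. It has been reproved by multiscale methods [11] and extended to continuous time [12], most recently by Chakraborty and Lee [13]. Periodically driven Hamiltonians have been designed to imitate Toom's rule [14,15], using auxiliary degrees of freedom and tailored couplings. These works are the closest to ours.

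Can a plain sinusoidal standing wave, acting on the nearest neighbour ferromagnet, sustain order for ever? How do the wavelength and the boundary enter?

We show that a generic standing wave acts on kinks as a Brownian ratchet [16], and that this is enough for Toom's mechanism. The drift is absent at $T=0$ and is of order $T$, while the noise that it must overcome is exponentially small in $1/T$. One case is not fully settled. The wave simulated in [6] has an antinode exactly on a lattice column, and its drift is zero. For that wave we prove a lifetime $\exp(e^{c/T})$. When $4\nmid\lambda$, we prove true coexistence after it is displaced by $e^{-c/T}$ lattice spacings.

Sec. II defines the model, Sec. III states and proves the results, and Sec. IV summarises them.

## II. Model and Method

Spins $\sigma_z=\pm1$ occupy the sites $z=(x,y)$ of $\mathbb Z^2$. In units $J=k_B=1$,

$$H(t)=-\sum_{\langle zz'\rangle}\sigma_z\sigma_{z'}-\sum_z h(x,t)\sigma_z ,$$

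$$h(x,t)=h_0a_x\sin(2\pi ft)+b,\qquad a_x=\cos\frac{2\pi(x-\xi)}{\lambda}. \tag{1}$$

The wavelength $\lambda\ge3$ is an integer, $\xi$ is the position of an antinode, and $b$ is a static bias. Write $\beta=1/T$, $P=1/f$ and $\tau=P/2$. Each spin flips at the Metropolis rate $\min(1,e^{-\beta\Delta E})$. This is the continuous time form of random site updating. Reference [6] has $\xi=b=0$.

We call the wave *symmetric* if an antinode or a node lies on a column or midway between two columns, that is, if

$$2\xi\in\mathbb Z\quad\text{or}\quad 2\xi+\lambda/2\in\mathbb Z .$$

Such positions are exceptional. For example, the wave $\cos(\pi nx/L)$ has antinodes at both ends of a long sample. If $L=n\lambda/2+r$ with $r$ fixed, then near $x=uL$ it has the form (1) with $\xi=ur$.

**Construction.** Put $W(u)=\min(1,e^{2\beta u})$, and let $S$ be the sum of the four neighbours of a spin. Each site carries independent rate one Poisson processes of *up marks* and *down marks*. Each mark has an independent label $U$, uniform on $[0,1]$. An up mark sets the spin to $+1$ if $U\le W(S+h)$. A down mark sets it to $-1$ if $U\le W(-S-h)$.

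Histories driven by the same marks preserve their sitewise order [17]. Hence, from the all plus start, the law at time $t+nP$ decreases with $n$ to a periodic state $\mu_t^+$. The all minus start gives $\mu^-_t$, and every periodic state lies between the two. With $m^\pm(x,t)$ the mean spin in column $x$, the dynamic order parameters are

$$Q^\pm=\frac f\lambda\sum_{x=1}^{\lambda}\int_0^P m^\pm(x,t)\,dt .$$

We use two symmetries. Reversing all spins and shifting time by $\tau$ changes $b$ to $-b$. The reflection $x\to-x$ changes $\xi$ to $-\xi$.

**Rare marks.** When $h_0<2$ and $|b|\le1-h_0/2$, put

$$\varepsilon=e^{-\beta(2-h_0)}$$

and call a mark *rare* if $U\le\varepsilon$. Only a rare mark can flip a spin with three or more agreeing neighbours. The *reduced rule* forbids such flips and otherwise equals the Metropolis rule. It also preserves order, and it retains the temperature dependence of flips at $S=0$.

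**Lemma 1.** *Let two histories obey the same rule, with the same marks, in the box of radius $R$ about $z$ during a time interval of length $\Delta$. Suppose they are initially ordered in the box. Then they are finally ordered at $z$, unless the box contains a* long chain: *$R$ marks at increasing times on successively adjacent sites, ending at $z$. If $R\ge60\Delta$, a long chain has probability at most $e^{-R}$.*

*Proof.* A violation of the order can arise only at a mark, and only if a neighbour already violates it. Tracing violations back until they leave the box gives a long chain. The expected number of long chains is at most $4^R(2\Delta)^R/R!\le(8e\Delta/R)^R\le e^{-R}$. ∎

Below, $c$ and $C$ are positive constants that never depend on $T$.

## III. Results

**Theorem 1 (pinned phase).** *Let $\lambda\ge3$ and $0<h_0<2$. Assume one of the following.*

- *(a) The frequency $f$ is algebraic (for example rational), $\xi$ is rational, and the wave is not symmetric.*
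- *(b) The frequency is algebraic, and $\xi$ avoids a certain set that is finite modulo 1.*
- *(c) The wave is not symmetric, and $f$ avoids a certain discrete subset of $(0,\infty)$ that is bounded away from 0.*

*Then there are $T_0,b_0>0$ such that, for $0<T\le T_0$ and $|b|\le b_0T$,*

$$\mu_t^\pm(\sigma_z=\mp1)\le\varepsilon^{1/2}\quad\text{for all }z,t. \tag{2}$$

*In particular $\pm Q^\pm\ge1-2\varepsilon^{1/2}$.*

Case (a) includes the values $\lambda=25,50$, $f=0.01$ and $h_0=0.6,1.0$ of [6], with for example $\xi=1/10$.

**Theorem 2 (symmetric and nearly symmetric waves).** *Let $b=0$ and $0<h_0<2$, and let $T$ be small enough.*

- *(i) For every $f$ and $\xi$, the all plus start gives $\mathbb P(\sigma_z(t)=-1)\le\varepsilon^{1/4}$ for all $t\le\exp(\varepsilon^{-1/10}/4)$.*
- *(ii) If $f$ is algebraic and $4\nmid\lambda$, then (2) holds for $\varepsilon^{1/5000}\le|\xi|\le\xi_0$, where $\xi_0>0$ is independent of $T$.*

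**Theorem 3 (oscillating phase).** *Let $b=0$. If $T>4/\ln(4/3)$, or if $h_0\min_x|a_x|\ge100$, the periodic state is unique and is approached exponentially fast. It satisfies $m(x,t+\tau)=-m(x,t)$, so $Q^\pm=0$.*

For the waves of Theorem 1, the coexistence region in the $(T,h_0)$ plane is therefore nonempty and bounded.

The last result concerns the symmetric wave of [6] on a finite lattice. Take $\xi=b=0$, columns $0,\dots,L$ and rows $1,\dots,L$, with $L$ a multiple of $\lambda$. The boundaries in $x$ are open. Put $\nu=1$ for open and $\nu=2$ for periodic boundaries in $y$. Let

$$a_*=\min_x\max(|a_x|,|a_{x+1}|)=\begin{cases}\sin(3\pi/2\lambda),&\lambda\text{ odd},\\ \sin(\pi/\lambda),&\lambda\equiv2\pmod 4,\\ \sin(2\pi/\lambda),&\lambda\equiv0\pmod 4.\end{cases}$$

The *memory time* $t_m$ is the mean time until the histories started from all plus and all minus coincide.

**Theorem 4 (wavelength and boundary).** *Let $\lambda\ge25$ and $h_c=\nu/a_*$. If $h_0<h_c$, then $t_m\ge e^{2\beta(\nu-h_0a_*)}/4L$. If $h_0>h_c$, then $t_m$ stays bounded as $T\to0$.*

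With open boundaries, $h_c\approx5.34$ for $\lambda=25$ and $h_c\approx15.9$ for $\lambda=50$.

### A. Motion of a kink

Consider a row that is plus up to column $X$ and minus beyond it, with plus spins above and minus spins below. Under the reduced rule, $X$ performs the walk

$$x-1\to x\ \text{ at rate }W(h(x,t)),\qquad x\to x-1\ \text{ at rate }W(-h(x,t)). \tag{3}$$

We call this pair of jumps *bond $x$*.

Assume $|b|\le\frac12h_0\min_x|a_x|$. All rates are at most 1, and each equals 1 during at least a third of every period. Define the $\lambda\times\lambda$ matrix

$$M(\theta)_{xx'}=\mathbb E_x\big[e^{\theta(X_P-x)};\,X_P\equiv x' \bmod\lambda\big].$$

For $|\theta|\le1$ its diagonal and nearest neighbour entries are bounded below, and its first two derivatives are bounded. These bounds are uniform in $T$, $\xi$, $b$ and the starting time. So its Perron eigenvalue $e^{P\rho(\theta)}$ is simple, and $\rho(\theta)=v\theta+O(\theta^2)$ uniformly. The number $v=v(\xi,b)$ is the *drift* of the kink.

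The Perron eigenvector, propagated over a period, gives a function $g_\theta(x,t)$ that is periodic in both variables and bounded above and below, such that

$$e^{\theta X_t-\rho(\theta)t}g_\theta(X_t,t)$$

is a martingale. Doob's inequality with $\theta=\pm\Delta^{-1/2}$ gives, for $\Delta\ge1$,

$$\mathbb P\Big(\sup_{t\le\Delta}|X_t-X_0-vt|\ge u\Big)\le Ce^{-u/\sqrt\Delta}. \tag{4}$$

Also $vP=\pi M'(0)\mathbf 1$, where $\pi$ is the stationary vector of $M(0)$. The entries of $\pi$ are the principal minors of order $\lambda-1$ of $I-M(0)$, divided by their sum $Z>0$. Thus $vP$ is a rational function of the entries of $M(0)$ and $M'(0)$, with denominator $Z$. Reflecting (3) and shifting time by $\tau$ gives

$$v(-\xi,-b)=-v(\xi,b). \tag{5}$$

**Lemma 2.** *Suppose no $a_x$ vanishes and $|b|\le T$. As $T\to0$,*

$$v=\frac{T}{4\pi h_0}F+O(T^2+|b|),\qquad F=\sum_{x=1}^\lambda\frac{c_x}{|a_x|}, \tag{6}$$

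*where the $c_x$ depend only on $f$ and the signs of the $a_x$. In each case of Theorem 1, $F\ne0$.*

*Proof. Step 1: the expansion.* For $|b|\le T$,

$$|W(u+b)-W(u)|\le2e^2\beta|b|e^{-2\beta|u|}.$$

With $u=\pm h_0a_x\sin2\pi ft$, the integral of this bound over a period is $O(|b|)$. The bias therefore changes $M(0)$, $M'(0)$ and $v$ by $O(|b|)$. From now on $b=0$.

At $T=0$ each bond is crossed at rate 1, in the direction of its field only. Let $A$ and $B$ be the resulting generators in the two half periods. At $T>0$ there is an additional rate $e^{-2\beta|h(x,t)|}$ against the field. It acts in one direction just before a field reversal and in the other just after. On each side its integral is

$$\eta_x=\int_0^{P/4}e^{-2\beta h_0|a_x|\sin2\pi ft}\,dt=\frac{T}{4\pi fh_0|a_x|}+O(T^2),$$

and its first moment about the reversal time is $O(T^2)$.

Let $E_x$ generate unit rate jumps in both directions across the bonds congruent to $x$, and put $K=I+\sum_x\eta_xE_x$. Give every jump its weight $e^{\pm\theta}$. Expanding the time ordered exponential to first order, for a period starting at $P/4$, gives

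$$M(\theta)=e^{\tau A/2}Ke^{\tau B}Ke^{\tau A/2}+O(T^2),$$

and likewise for $M'(\theta)$. Hence $vP=V(\eta)+O(T^2)$, where $V(\eta)$ is the drift per period of the *kicked walk* with matrix $Ke^{\tau A}Ke^{\tau B}$.

The signs of the $a_x$ form one positive and one negative block per wavelength. So $\operatorname{sgn}a_{x_0-x}=\operatorname{sgn}a_x$ for some integer $x_0$. The reflection $X\to x_0-1-X$ exchanges $A$ and $B$ and reverses displacements. Therefore $V(0)=0$, and (6) holds with $c_x=\partial V/\partial\eta_x$ at $\eta=0$.

*Step 2: dependence on the frequency.* Under $A$ the walk on $\mathbb Z/\lambda\mathbb Z$ runs from one node to the other along two arcs. There is no cycle, and the total jump rate is 2 at the first node, 0 at the second and 1 elsewhere.

Sum over the finitely many paths. The entries of $e^{\tau A}$ and of its $\theta$ derivative at $\theta=0$ are then polynomials in $\tau$ and $q=e^{-\tau}$ with rational coefficients. Their terms without $q$ do not depend on $\tau$, and describe the walk run until it stops. The same holds for $B$. Consequently

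$$c_x=\frac{C_x(\tau,q)}{Z(\tau,q)^2} \tag{7}$$

with rational polynomials $C_x$ and $Z$. At $q=0$ the transition matrix has rank one, so $Z(\tau,0)=1$. Thus $C_x(\tau,0)$ is the coefficient $c_x$ for the walk that runs until it stops in each half period.

*Step 3: slow driving.* That walk begins each half period at a node. Let $\eta_L$ and $\eta_R$ belong to the bonds on its left and right. If the kick moves it, it continues in that direction to the next node. Otherwise it chooses a direction with equal probabilities. Its mean step, counted in nodes, is therefore $\eta_R-\eta_L$. Each period uses one node of each type, and two steps make a wavelength.

Put $k=2\pi/\lambda$, and let $\delta_\pm\in(0,1)$ be the fractional parts of the node positions $\xi\pm\lambda/4$. The columns next to a node have $|a|=\sin k\delta$ and $|a|=\sin k(1-\delta)$. So the value of $F$ at $q=0$ is

$$F_\infty(\xi)=\frac\lambda2\big[G(\delta_+)+G(\delta_-)\big],\qquad G(\delta)=\frac1{\sin k(1-\delta)}-\frac1{\sin k\delta}. \tag{8}$$

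Clearly $G(1-\delta)=-G(\delta)$. The function $\phi(u)=\cos u/\sin^2u$ is strictly decreasing on $(0,\pi)$, and $\phi(\pi-u)=-\phi(u)$. Since $k<\pi$,

$$G'(\delta)=k\big[\phi(k-k\delta)+\phi(k\delta)\big]>0 .$$

Hence $F_\infty=0$ only if $\delta_++\delta_-=1$, which means $2\xi\in\mathbb Z$. For a wave that is not symmetric, no $a_x$ vanishes and $F_\infty\neq0$.

*Step 4: the three cases.* In case (a), $\tau$ and the $|a_x|$ are algebraic. By (7), $Z^2F$ is a polynomial in $q$ with algebraic coefficients and constant term $F_\infty\ne0$. The Hermite–Lindemann theorem [18] states that $e^\alpha$ is transcendental for every nonzero algebraic $\alpha$. So $q=e^{-\tau}$ is not a root, and $F\ne0$.

For (b), there are finitely many intervals of $\xi$ modulo 1 on which no $a_x$ changes sign. On each, $F$ is a rational function of $e^{ik\xi}$. By (a) it is not identically zero, so it has finitely many zeros.

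For (c), $F$ is analytic in $\tau>0$ and tends to $F_\infty\ne0$ as $\tau\to\infty$. ∎

Equation (8) explains the effect. The wave gathers kinks at its nodes. When the field reverses, the weaker of the two adjacent columns stays thermally active for longer, so the kink tends to leave on that side.

### B. Stability against noise

Since the drift vanishes as $T\to0$, we need a form of Toom's theorem whose noise threshold is polynomial in the range of the rule. We prove one by the sparse noise method of Gács and Reif [11]. Points of $\mathbb Z^3$ have the maximum norm, and their third coordinate $j$ is time.

**Lemma 3.** *Let $N\ge200$. Let $\psi_1,\psi_2,\psi_3$ be linear forms with sum zero and $|\psi_i(w)|\le N\|w\|$. Attach independent random inputs to the points of $\mathbb Z^3$. Suppose each point is* bad *with probability at most $p$, and that this event depends only on the inputs within distance $N$.*

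*Let $D\subset\{j\ge1\}$ be a random set with the following property. If $w\in D$ is not bad, then for each $i$ there is $w'\in D$, one time unit earlier, with $\|w'-w\|\le N$ and $\psi_i(w'-w)\ge2$.*

*Then $\mathbb P(w\in D)\le2N^{112}p$ for every $w$.*

*Proof.* Define

$$\ell_0=1,\quad \ell_{k+1}=N^{k+6}\ell_k,\quad s_k=6N\ell_k,\quad r_k=2N^2s_k,\quad e_k=1+2^{-k}.$$

Call the bad points *0-bad*. A point is *$(k+1)$-bad* if within distance $2N\ell_{k+1}$ of it there are two $k$-bad points more than $s_k$ apart. Put $D_0=D$, and let $D_{k+1}$ consist of the points of $D_k$ with no $k$-bad point within distance $r_k$.

A *$k$-step of type $i$* goes from $w$ to a point $w'$ that is earlier by a time $d\in[1,\ell_k]$, with

$$\|w'-w\|\le Nd,\qquad\psi_i(w'-w)\ge e_kd .$$

*Claim: from every point of $D_k$ that is not $k$-bad there is a $k$-step of each type to a point of $D_k$.*

For $k=0$ this is the hypothesis. Assume it for $k$. Fix a type $i$ and a point $w\in D_{k+1}$ that is not $(k+1)$-bad. We build a path of $k$-steps in $D_k$. Until the elapsed time exceeds $\ell_{k+1}$, such a path stays within $N\ell_{k+1}$ of $w$.

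If there is no $k$-bad point within $2N\ell_{k+1}$ of $w$, follow steps of type $i$ until the elapsed time first reaches $\ell_{k+1}/2$. This gives the required $(k+1)$-step.

Otherwise fix one such point $o$. All the others lie within $s_k$ of $o$, and $\|w-o\|>r_k$.

We first note that every $u$ with $\|u-o\|>r_k$ has a *safe type*, whose paths never come within $s_k$ of $o$. Choose $l$ with $\psi_l(o-u)\le0$, which is possible because the forms sum to zero. Suppose a path of type $l$ from $u$ reached $u'$ after time $d$, with $\|u'-o\|\le s_k$. Then $d\le\psi_l(u'-u)\le Ns_k$. So $\|u-o\|\le Nd+s_k\le r_k$, a contradiction.

Now follow type $i$ from $w$ as long as the distance to $o$ exceeds $r_k+N\ell_k$. If this fails at some point, the distance there still exceeds $r_k$. Switch to a safe type until the path is more than $s_k$ earlier than $o$, and then resume type $i$. The detour lasts at most $2r_k$. The path meets no $k$-bad point, so it can always be continued.

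Stop at a point $w'$ whose elapsed time $d$ lies in $[\ell_{k+1}/2,\ell_{k+1}]$ and whose time differs from that of $o$ by more than $2r_k$. Such a point exists, since each step lasts at most $\ell_k$ and $\ell_{k+1}/2>4r_k+2\ell_k$. No $k$-bad point lies within $r_k$ of $w'$, so $w'\in D_{k+1}$. Finally,

$$\psi_i(w'-w)\ge e_kd-4N^2r_k\ge e_{k+1}d,$$

because $4N^2r_k=48N^5\ell_k\le2^{-k-2}\ell_{k+1}$. This proves the claim.

Suppose that $w\in D$ and that, for every $k$, no $k$-bad point lies within $r_k$ of $w$. Then $w\in D_k$ for all $k$. By the claim we can follow $k$-steps from $w$ for a time at least $\ell_k$, staying within $2N\ell_k\le r_k$ of $w$. For large $k$ this gives a point of $D$ at a negative time, which is impossible. Therefore

$$\mathbb P(w\in D)\le\sum_{k\ge0}(2r_k+1)^3p_k,$$

where $p_k$ is the supremum over points of the probability of being $k$-bad.

Being $k$-bad depends only on the inputs within distance $3N\ell_k$, so $p_{k+1}\le(N^2\ell_{k+1})^6p_k^2$. We have $\ell_k=N^{k(k+11)/2}$ and

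$$\sum_{k\ge0}2^{-k-1}\big[12+3(k+1)(k+12)\big]=96 .$$

Hence $p_k\le(N^{96}p)^{2^k}$. Also $(2r_k+1)^3\le(N^4\ell_k)^3\le N^{16\cdot2^k}$. The sum is at most $2N^{112}p$ when $N^{112}p\le1/2$, and otherwise the bound is trivial. ∎

### C. The pinned phase

**Lemma 4.** *Let $0<h_0<2$, and let $T$ be small enough, depending only on $\lambda,f,h_0$. Suppose*

$$|b|\le\min\big(1-\tfrac12h_0,\ \tfrac12h_0\min_x|a_x|\big),\qquad v(\xi,b)\ge\varepsilon^{1/2500}.$$

*Then the history started from all plus at any time satisfies $\mathbb P(\sigma_z(t)=-1)\le\varepsilon^{1/2}$ at all later times.*

*Proof.* Put

$$n=\lceil\varepsilon^{-1/2500}\rceil,\quad\Delta=Pn^6,\quad m=n^4,\quad R=\lceil60\Delta\rceil,\quad N=3mR .$$

For small $T$ we have $v\Delta\ge2m$. Measure time from the start. Fix a site $z$ and an interval $((j-1)\Delta,j\Delta]$ with $j\ge1$, and measure the coordinates $(x,y)$ from $z$.

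In each row $y$, start a walk (3) at $my-m$, driven by the marks of that row. Start a second family at $-my-m$. Call $(z,j)$ *good* if, during the interval,

1. the box of radius $R$ about $z$ contains no rare mark and no long chain;
2. every walk of both families with $|y|\le R+1$ stays at distance less than $m/2$ from the line of slope $v$ through its starting point.

Otherwise call it *bad*. This depends only on the marks of that interval within distance $N$ of $z$. By Lemma 1 and (4), its probability is at most

$$p=2(2R+1)^2\Delta\varepsilon+e^{-R}+CRe^{-m/(2\sqrt\Delta)}\le Cn^{18}\varepsilon .$$

Suppose $(z,j)$ is good. Consider the staircase in which row $y$ is plus up to the position $X^y_t$ of its walk in the first family, and minus beyond. By condition 2, $X^y_t<X_t^{y+1}$ throughout the interval for all the rows involved. So in row $y$ the sites $X^y_t$ and $X^y_t+1$ have $S=0$, and every other site has at least three agreeing neighbours. The staircase therefore obeys the reduced rule in the box. By condition 1, so does the true history.

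At the end of the interval, $X^0>-m+v\Delta-m/2\ge0$, so the staircase is plus at $z$. By Lemma 1, the true spin at $z$ ends plus if initially all sites of the box with $x\le my-m$ are plus. The second family gives the same conclusion for $x\le-my-m$. It also holds for $x\ge0$, because a straight vertical wall is frozen under the reduced rule.

Thus, if $(z,j)$ is good and $\sigma_z(j\Delta)=-1$, then at time $(j-1)\Delta$ the box contains a minus spin in each of the half planes

$$my-x\ge m,\qquad-my-x\ge m,\qquad x\ge0 .$$

Lemma 3 now applies to $D=\{(z,j):j\ge1,\ \sigma_z(j\Delta)=-1\}$ with

$$\psi_1=my-x+j,\qquad\psi_2=-my-x+j,\qquad\psi_3=2x-2j .$$

Since $N\le Cn^{10}$, it gives

$$\mathbb P(\sigma_z(j\Delta)=-1)\le Cn^{1138}\varepsilon\le\varepsilon^{1/2}$$

for small $T$. For a general time $t$, move the all plus start back to a time $t-j\Delta$. This can only lower $\sigma_z(t)$. ∎

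*Proof of Theorem 1.* By Lemma 2, $F\ne0$. By (5), reflection changes the sign of $F$, so we may assume $F>0$. If $b_0$ and $T_0$ are small, (6) gives $v(\xi,\pm b)\ge cT\ge\varepsilon^{1/2500}$. Lemma 4 at bias $b$ gives (2) for $\mu^+$. Lemma 4 at bias $-b$, with spin reversal and a time shift by $\tau$, gives (2) for $\mu^-$. ∎

### D. Symmetric and nearly symmetric waves

*Proof of Theorem 2(ii).* As $4\nmid\lambda$, no $a_x$ vanishes at $\xi=0$. Each $|a_x|$ then extends analytically to a complex disc about $\xi=0$, with real part bounded below. Step 1 of Lemma 2 holds uniformly on this disc. So the remainder in (6) is analytic and $O(T^2)$ there.

By (5), $v(0,0)=0$ for every $T$, and hence $F(0)=0$. The remainder therefore vanishes at $\xi=0$, and by the Schwarz lemma it is $O(T^2|\xi|)$.

By (7), $Z^2F'(0)/k$ is a polynomial in $q$ with algebraic coefficients. Its constant term $F_\infty'(0)/k$ is positive, because $G'>0$. As in Step 4, $F'(0)\ne0$.

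Hence $|v|\ge cT|\xi|$ for $|\xi|\le\xi_0$ and small $T$. For $|\xi|\ge\varepsilon^{1/5000}$ this exceeds $\varepsilon^{1/2500}$. Lemma 4 and the two symmetries finish the proof. ∎

*Proof of Theorem 2(i).* We combine erosion with the rectangle process of bootstrap percolation [19], as was done at zero temperature in [20]. By reflection, assume $v\ge0$. The *size* of a rectangle is its width plus its height.

*Step 1: a kink moves far with positive probability.* Differentiating the martingale of Sec. III A at $\theta=0$ gives a martingale

$$Y_t=X_t-vt+\chi(X_t,t)$$

with $\chi$ bounded and periodic. In $\lambda$ periods the walk stays put with probability at least $c$, and advances by exactly $\lambda$ with probability at least $c$. The increments of $Y$ in these two cases differ by $\lambda$.

So for large $t$ the centred variable $Y_t-Y_0$ has variance at least $ct$. By (4), its fourth moment is at most $Ct^2$. Hölder's inequality gives $\mathbb E(Y_t-Y_0)_+\ge c\sqrt t$, and the Paley–Zygmund inequality gives $\mathbb P(Y_t-Y_0\ge c\sqrt t)\ge c$. Hence, for large $n$, the walk advances by $n$ within time $Cn^2$ with probability at least $c$.

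*Step 2: erosion.* Run the reduced rule from a minus rectangle of size at most $n$ in a plus background. The background stays plus.

Compare the top remaining row with a row whose lower neighbours and right end are held minus. The latter is plus up to a walk (3) that is forbidden to pass the left end. This walk dominates the free one. When it reaches the right end, the true row is entirely plus, and it stays so.

By Step 1, each time interval of length $Cn^2$ removes a row with conditional probability at least $c$. A binomial tail bound shows that, for large $n$, the rectangle survives a time $n^4$ with probability at most $e^{-n}$.

*Step 3: unlikely events.* Take $n=\lceil\varepsilon^{-1/10}\rceil$ and $t\le e^{n/4}$. Freeze the spins at $+1$ outside the box of radius $\lceil60t\rceil+n$ about $z$. By Lemma 1, this changes $\sigma_z(t)$ with probability at most $e^{-n}$.

Divide time into *epochs* of length $n^5$, and each epoch into $n$ equal parts. Up to the end of the epoch containing $t$, exclude the following events in the box.

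1. A rectangle of size at most $2n$ receives at least $n/2$ rare marks in two consecutive epochs.
2. A rectangle of size at most $n$, filled with minus spins at the start of a part, survives that part under the reduced rule.

In the first event the mean number of rare marks is at most $4n^7\varepsilon\le Cn^{-3}$. So each instance of either event has probability at most $e^{-n}$. There are at most $Cn^Ce^{3n/4}$ instances, and their total probability is at most $e^{-n/5}$.

*Step 4: induction over epochs.* For a finite set $\Theta$, let $[\Theta]$ be the smallest set containing it such that no outside site has two neighbours in it. It is built from single sites by repeatedly merging two rectangles at graph distance at most 2 into the smallest rectangle containing both. Size is subadditive under merging. So the first rectangle of size greater than $n$ would have size at most $2n$ and contain more than $n/2$ sites of $\Theta$.

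Let $\Theta_j$ be the set of sites of the box with a rare mark in epoch $j$, and let $\Theta_0=\emptyset$. With the first event excluded, $[\Theta_{j-1}\cup\Theta_j]$ consists of rectangles of size at most $n$ at mutual distance at least 3.

Suppose the minus spins at the end of epoch $j-1$ lie in $[\Theta_{j-1}]$. During epoch $j$ they stay in $[\Theta_{j-1}\cup\Theta_j]$. Each of its rectangles has a part of the epoch without rare marks, and is all plus at the end of that part. From then on its minus spins stay in $[\Theta_j]$. This continues the induction.

So $\sigma_z(t)=-1$ requires a rare mark within distance $n$ of $z$ in one of two given epochs. This has probability at most $Cn^7\varepsilon\le C\varepsilon^{3/10}$. Adding the excluded probabilities gives at most $\varepsilon^{1/4}$ for small $T$. ∎

### E. The oscillating phase

*Proof of Theorem 3.* We use the standard disagreement estimate [17]. Let $d_z(t)$ be the probability that the two extremal histories differ at $z$. Let $\gamma(t)$ be the largest change of an up or down rate, in any column, caused by flipping one neighbour.

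If $l$ neighbours of a site disagree, a disagreement there is created at rate at most $l\gamma$. An existing one disappears at rate at least $1-l\gamma$, because $W(u)+W(-u)\ge1$. Thus

$$\dot d_z\le-d_z+\gamma\sum_{z'\sim z}d_{z'},\qquad \max_zd_z(t)\le\exp\Big(-\int_0^t(1-4\gamma)\,dt'\Big).$$

It suffices that the time average of $\gamma$ be less than $1/4$. We always have $\gamma\le1-e^{-4\beta}$, which settles the first case.

When $|h|\ge12$ in all columns, $\gamma\le e^{-16\beta}(1-e^{-4\beta})\le4\beta e^{-16\beta}<1/8$ for every $\beta$. If $h_0\min_x|a_x|\ge100$, this holds for more than $7/8$ of each period, which settles the second case.

Uniqueness and the spin reversal symmetry give $m(x,t+\tau)=-m(x,t)$. ∎

### F. Wavelength and boundary

*Proof of Theorem 4.* Take two adjacent columns that attain $a_*$. As long as all their spins are equal, each of these spins has $\sigma S\ge\nu$. If $h_0<h_c$, the two columns therefore keep their initial signs, in both extremal histories, until they receive a mark with $U\le e^{-2\beta(\nu-h_0a_*)}$. They receive marks at total rate $4L$, which gives the lower bound.

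Now let $h_0>h_c$. The formula for $a_*$ and $\lambda\ge25$ give $h_0|a_x|>4$ in the columns nearest to each antinode. Call these columns *strong*. They include both boundary columns.

For a site $z$ of a set $\Omega$, let $g(z)$ be its number of neighbours in $\Omega$ minus its number of other neighbours. We claim that every nonempty $\Omega$ has a site with $g\le0$ or $g<h_0|a_x|$.

Suppose not. Then $\Omega$ avoids the strong columns. Take a maximal horizontal run of $\Omega$. In the open case, take it in the highest row that meets $\Omega$. This must be the top row of the lattice, since otherwise the ends of the run have $g\le0$.

In both cases a run of length one has $g\le0$, and the ends of a longer run have $g\le\nu$. So the run has length at least two, and $h_0|a_x|\le\nu$ at both ends. Between consecutive strong columns, $|a_x|$ first decreases and then increases. Hence $h_0|a_x|\le\nu$ along the whole run. This gives $h_0a_*\le\nu$, a contradiction.

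If $\Omega$ is the set of plus spins, the site given by the claim accepts every down mark during a part of each period that does not depend on $T$. Starting from the whole lattice and removing such sites in turn puts the sites in an order.

Consider the event that the only marks in the next $L(L+1)$ periods are down marks on these sites, one per period, in this order and at such times. Its probability is positive and independent of $T$. It takes the all plus configuration, and hence every configuration, to all minus. So $t_m$ is bounded uniformly in $T$. ∎

## IV. Summary

The Ising ferromagnet in a generic standing wave has a true dynamic phase transition on the infinite lattice. For $0<h_0<2$ and low temperature there are two pinned states. At high temperature or large amplitude there is a single oscillating state.

The pinned states are sustained by a kink drift of order $T$, given by (6) and, for slow driving, by (8). They coexist over an interval of static bias, which cannot happen in the equilibrium ferromagnet.

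On a finite lattice, memory at low temperature is decided by the two weakest adjacent columns at a node. The resulting threshold $\nu/a_*$ is of order $\lambda$, in line with the outward shift of the phase boundary seen in [6]. It is a threshold for memory at fixed size, and we do not claim that it is the phase boundary of the infinite system.

For exactly symmetric waves, including that of [6], we have proved a doubly exponential lifetime but not coexistence for all time. We have also not proved that a single curve separates the two phases, and our constants are far from optimal.
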